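\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\rok}{\mathcal{O}_{\mathbb{K}}}
\newcommand{\PGLt}{\operatorname{PGL}_2}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\RF}{\operatorname{RF}X}
\newcommand{\RFp}{\operatorname{RF}_{+}X}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
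\newcommand{\bu}{\mathbf{u}}
\newcommand{\rot}{\mu_{p^2-1}\cdot\mathbb{S}^1_p}

\begin{document}

\title[$\PGLt(\qp)$-orbit closures in infinite volume]
{A short proof of the classification of $\PGLt(\qp)$-orbit closures in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, $\KK$ the unramified quadratic extension of $\qp$, and $\Gamma$ a highly-branched Schottky subgroup of $\PGLt(\KK)$.
Jeoung and Lim showed that the $\Gamma$-orbit of a circle in $\mathbb{P}^1(\KK)$ is either discrete, or dense among the circles that meet the limit set.

We give a short, self-contained proof of their classification.
A rescaling produces two tangent circles in the closure of a non-discrete orbit.
Iterating a single affine map of $\qp$ turns these two circles into an open family of tangent circles, and density then follows from one matrix identity.
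\end{abstract}

\maketitle

\section{Introduction}

On a homogeneous space of finite volume, Ratner's theorems describe the orbit closures of groups generated by unipotent elements, over the reals \cite{R1} and over $p$-adic fields \cite{R2} (see also \cite{MT}).
For example, a geodesic plane in a closed hyperbolic $3$-manifold is closed or dense, a fact proved independently by Shah \cite{Sh1}.

In infinite volume, unipotent orbits return to compact sets only rarely.
McMullen, Mohammadi, and Oh \cite{MMO,MMO2} found that returns along a \emph{thick} set of times are enough, and obtained the same dichotomy inside the convex core of a convex cocompact acylindrical $3$-manifold.
Benoist and Oh \cite{BO} allowed cusps.
Jeoung and Lim \cite{JL} carried the method over to a $p$-adic setting.
The purpose of this article is to give a simpler proof of their theorem.

Fix an odd prime $p$ and write the unramified quadratic extension of $\qp$ as $\KK=\qp(\omega)$, where $\omega^2\in\zp^\times$.
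Put
$$
G=\PGLt(\KK),\qquad H=\PGLt(\qp).
$$
The Bruhat-Tits tree $T_G$ is $(p^2+1)$-regular, and $\partial T_G=\mathbb{P}^1(\KK)$.
Throughout, $\Gamma\subset G$ is a Schottky group for which $X=\Gamma\backslash T_G$ is infinite; equivalently, $\Gamma\backslash G$ has infinite volume.
We write $\Lambda$ for its limit set, $S_\Gamma=\hull(\Lambda)$ for the union of the geodesics with both ends in $\Lambda$, and $\cF$ for a Schottky fundamental domain (see Section \ref{ss:sch}).
Let $\cF'$ consist of the vertices of $S_\Gamma\cap\cF$ that have a neighbor outside $\cF$.

Let $\mu_{p^2-1}$ be the group of $(p^2-1)$-th roots of unity in $\KK$, and $\mathbb{S}^1_p$ the group of elements of norm one in $1+p\rok$.
A non-trivial $\gamma\in\Gamma$ is conjugate to $\diag(\lambda,1)$ with $|\lambda|>1$, and we denote by $\Theta_\gamma\in\rot$ the angular part of $\lambda$ (see Section \ref{ss:field}).

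\begin{dfn}[{\cite[Definition 1.1]{JL}}]\label{def:hb}
The group $\Gamma$ is \emph{highly-branched} if the following two conditions hold.
\begin{enumerate}
\item All vertices of $S_\Gamma$ have degree at least $p^2-p+2$ in $S_\Gamma$. For all $\bu,\bu'\in\cF'$, equal or not, some vertex of $[\bu,\bu']$ has degree at least $p^2-p+3$ in $S_\Gamma$.
\item For some $\gamma\in\Gamma$, the non-negative powers of $\Theta_\gamma$ are dense in $\rot$.
\end{enumerate}
\end{dfn}

\subsection{Main theorems}
A \emph{circle} is a $G$-translate of $C_0=\mathbb{P}^1(\qp)$.
The space $\cC\cong G/H$ of circles carries the Hausdorff topology.
Set
$$
\cC_\Lambda=\{C\in\cC: C\cap\Lambda\neq\varnothing\},\qquad \Gamma^C=\operatorname{Stab}_\Gamma(C).
$$

\begin{thm}[{Jeoung-Lim \cite[Theorem 1.2]{JL}}]\label{thm:main}
Suppose that $\Gamma$ is highly-branched. Then every circle $C$ is of one of the following types.
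\begin{enumerate}
\item $C$ misses $\Lambda$, and $\Gamma C$ is closed and discrete in $\cC$.
\item $C\subset\Lambda$, the orbit $\Gamma C$ is closed and discrete, and $\Gamma^C$ is conjugate to a cocompact subgroup of $H$.
\item $\varnothing\neq C\cap\Lambda\neq C$, the orbit $\Gamma C$ is closed and discrete, and $\Gamma^C$ is conjugate to a convex cocompact subgroup of $H$.
\item $\varnothing\neq C\cap\Lambda\neq C$, and $\overline{\Gamma C}=\cC_\Lambda$.
\end{enumerate}
\end{thm}

\begin{Cor}
If $\Gamma$ is highly-branched, every $\Gamma$-orbit in $\cC_\Lambda$ is closed or dense in $\cC_\Lambda$.
\end{Cor}

We deduce Theorem \ref{thm:main} from a statement about arbitrary invariant sets.

\begin{thm}\label{thm:dense}
Suppose that $\Gamma$ is highly-branched, and let $\cZ\subset\cC_\Lambda$ be closed and $\Gamma$-invariant.
If some point of $\cZ$ is not isolated, then $\cZ=\cC_\Lambda$.
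\end{thm}

The proof in \cite{JL} follows \cite{MMO}.
It starts from a relatively minimal set for the unipotent subgroup $\cU$ of $H$ and uses two unipotent blowups, one transverse to $\cU$ and one transverse to $H$.
These rest on an estimate for polynomials on thick sets and on $p$-adic Lie theory.
They lead to semigroups of three kinds, from which an orbit of a second unipotent group is extracted.
Density is then obtained by placing axes of $\Gamma$ in limit circles, approximating geodesics by axes, and treating closed and non-closed target orbits separately.

Our argument takes three steps.
Send a limit point to $\infty$, so that the circles tangent there become the parallel lines $\im z=s$.
\begin{enumerate}
\item[(a)] The set $\cZ$ contains two parallel lines, say at heights $0$ and $1$ (Lemma \ref{lem:two}).
This needs only a conjugation by a diagonal matrix.
\item[(b)] We choose a $\cU$-minimal set only now, among the frames that see both lines.
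One blowup shows that the set of heights is preserved by a non-trivial affine map $s\mapsto\alpha s+\beta$ with $\alpha\in 1+p\zp$ (Proposition \ref{prop:blowup}).
Such a map cannot fix both $0$ and $1$, and the orbit of a point that it moves is dense in a ball.
Thus the heights fill a ball (Proposition \ref{prop:open}).
\item[(c)] Applying powers of a conjugate of the element in Definition \ref{def:hb}(2) to these lines gives every circle through its attracting point, and hence all of $\cC_\Lambda$ (Section \ref{ss:dense}).
\end{enumerate}
Because (a) comes first, it does not matter in (b) whether the affine map is a translation or a dilation.
This removes the blowup transverse to $H$, the semigroups, and the case analysis.
No Lie theory is needed, and no result of \cite{JL} or \cite{MMO} is assumed.

\begin{rmk}
Several ideas below are taken from earlier work.
Combining minimal sets with polynomial divergence is Margulis's method \cite{Mar}; see \cite{Sh2} for a version over local fields.
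Its use along thick sets is due to \cite{MMO}, and Proposition \ref{prop:blowup} is an explicit form of the blowup transverse to $\cU$ in \cite[Sections 8--9]{MMO} and \cite[Theorem 3.5]{JL}.
Step (c) is a $p$-adic case of the sweeping principle \cite[Corollary 4.2]{MMO}.
The closest precedent we know for (a) is \cite[Corollary 3.2]{MMO} and its extension \cite[Lemma 3.3]{BO}, where tangent circles are produced from a non-elementary stabilizer of the limit circle; Lemma \ref{lem:two} needs no stabilizer.
From \cite{JL} we take the degree count behind Proposition \ref{prop:thick}, the passage from the powers of one element to a $\zp$-family, the use of $\Theta_\gamma$ to rotate circles, and the finiteness argument of Proposition \ref{prop:closed}.
\end{rmk}

\section{Preliminaries}
This section fixes notation and recalls standard facts about the field, the tree, and Schottky groups.
From here on, $\Gamma$ is highly-branched.

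\subsection{The field $\KK$}\label{ss:field}
Write $z=\re z+\omega\im z$ with $\re z,\im z\in\qp$, and let $\bar z=\re z-\omega\im z$.
Then $|z|=\max\{|\re z|,|\im z|\}$, where $|p|=p^{-1}$.

Each $\lambda\in\KK^\times$ factors uniquely as $p^nr\Theta$ with $n\in\mathbb{Z}$, $r\in1+p\zp$, and $\Theta\in\rot$.
(For $\lambda\in1+p\rok$, take $r=\sqrt{\lambda\bar\lambda}$.)
We call $\Theta$ the angular part of $\lambda$.

Let $\gamma$ satisfy Definition \ref{def:hb}(2), and let it be conjugate to $\diag(\lambda,1)$ with $|\lambda|>1$.
For every $m$, the set $\{\Theta_\gamma^n:n\geq m\}$ is a translate of a dense subset of $\rot$, and so is dense.
Hence, for every $\nu\in\KK^\times$, there are integers $n_j\to\infty$ and $r_j\in\qp^\times$ such that
\begin{equation}\label{eq:rot}
r_j\lambda^{n_j}\to\nu,\qquad\text{and consequently}\qquad r_j\to0 .
\end{equation}
This is all that we use of condition (2).

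\begin{lem}\label{lem:affine}
Let $f(s)=\alpha s+\beta$, where $\alpha\in1+p\zp$ and $\beta\in\qp$.
For $s\in\qp$, the closure of $\{f^n(s):n\geq0\}$ is $s+(f(s)-s)\zp$.
\end{lem}

\begin{proof}
We have $f^n(s)=s+(f(s)-s)\sigma_n$, where $\sigma_n=1+\alpha+\dots+\alpha^{n-1}$.
Since $p$ is odd, $|\alpha^n-1|=|n|\,|\alpha-1|$.
Therefore $|\sigma_n|=|n|$, which is also clear when $\alpha=1$, and so $|\sigma_n-\sigma_m|=|n-m|$.
Thus $\sigma_0,\dots,\sigma_{p^k-1}$ represent all residues modulo $p^k$, for every $k$.
\end{proof}

\subsection{The Bruhat-Tits tree and circles}\label{ss:bt}
Our reference for the tree is \cite[Chapter II]{Ser}.
For $j\in\mathbb{Z}$, let $\bv_j$ be the vertex at which the rays toward the points of absolute value $p^j$ leave the geodesic $(0,\infty)$.
The $\bv_j$ are the consecutive vertices of this geodesic.
Vertex stabilizers in $G$ are compact and open.
The subtree $T_H=\hull(C_0)$ is $(p+1)$-regular, and $H$ is transitive on its vertices.

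The map $g\mapsto(g.0,g.\infty,g.1)$ is a homeomorphism from $G$ onto the space of triples of distinct points of $\mathbb{P}^1(\KK)$, and it sends $H$ onto the triples in $C_0$.
So three distinct points lie on exactly one circle, and $H$ is the stabilizer of $C_0$.
Moreover, $C_n\to g.C_0$ if and only if $C_n=g_n.C_0$ for some $g_n\to g$, as one sees by choosing points of $C_n$ that tend to $g.0$, $g.\infty$, and $g.1$.
For a vertex $\bv$, the set
$$
\cC(\bv)=\{C\in\cC:\bv\in\hull(C)\}=\{g.C_0: g.\bv_0=\bv\}
$$
is therefore compact and open in $\cC$.

We use the matrices
$$
a_\lambda=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad
u_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
b_{c,d}=\begin{pmatrix}1&0\\c&d\end{pmatrix},
$$
and the group $\cU=\{u_t:t\in\qp\}$.
The elements of $G$ fixing $\infty$ are the $a_\lambda u_z$, and those fixing $0$ are the $b_{c,d}$.
Direct multiplication gives
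\begin{equation}\label{eq:conj}
u_{\lambda z}a_\lambda=a_\lambda u_z,\qquad b_{c,d}\,a_\lambda=a_\lambda\, b_{\lambda c,d},
\end{equation}
and
\begin{equation}\label{eq:shear}
b_{c,d}\,u_t=u_{t/w}\begin{pmatrix}d/w&0\\c&w\end{pmatrix}
\qquad\text{if } w=ct+d\neq0 .
\end{equation}

\subsection{Schottky subgroups and frames}\label{ss:sch}
An element of $G$ is hyperbolic if its eigenvalues have different absolute values.
A branch of $T_G$ is the vertex set of one of the two components left by deleting an edge.
A \emph{Schottky group} is generated by hyperbolic elements $\gamma_1,\dots,\gamma_n$, $n\geq2$, for which there are $2n$ disjoint branches $O_i^\pm$ such that $\gamma_i$ maps the complement of $O_i^-$ onto $O_i^+$.
The set $\cF$ consists of the vertices outside all the $O_i^\pm$.
It is convex, being an intersection of branches.

By \cite[Proposition 1.6]{Lub}, $\Gamma$ is discrete, its non-trivial elements are hyperbolic, and the translates $\gamma\cF$ partition the vertices of $T_G$.
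In particular, $\Gamma$ acts freely on vertices.
We also use the standard facts that $\Lambda$ is compact, that every $\Gamma$-orbit in $\Lambda$ is dense in $\Lambda$, and that $\Gamma\backslash S_\Gamma$ is finite.
Thus $\cC_\Lambda$ is closed and $S_\Gamma\cap\cF$ is finite.
Since $X$ is infinite, $\Lambda\neq\mathbb{P}^1(\KK)$.

The group $G$ acts from the right on the space $\Gamma\backslash G$ of frames $[g]=\Gamma g$.
Consider the closed subsets
$$
\RF=\{[g]:g.0,\ g.\infty\in\Lambda\},\qquad \RFp=\{[g]:g.\infty\in\Lambda\}.
$$
The first is invariant under all $a_\lambda$, and the second under all $a_\lambda u_z$.
If $[g]\in\RF$, then $g.\bv_0\in S_\Gamma$.
As $\Gamma\backslash S_\Gamma$ is finite, $\RF$ is compact.

\section{Unipotent dynamics for dense orbits}
The aim of this section is to find an open family of parallel lines in any set $\cZ$ as in Theorem \ref{thm:dense}.

\subsection{$K$-thickness}
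For a circle $C$, let $S_C=\hull(C)\cap S_\Gamma$.
For $x=[g]\in\RFp$, let
$$
T(x)=\{t\in\qp:xu_t\in\RF\}=\{t\in\qp:g.t\in\Lambda\}.
$$

\begin{prop}\label{prop:thick}
Let $K=2\,\#(S_\Gamma\cap\cF)$.
\begin{enumerate}
\item A circle $C$ meets $\Lambda$ if and only if $S_C\neq\varnothing$. In that case $C\cap\Lambda$ is infinite and $S_C=\hull(C\cap\Lambda)$.
\item If $x\in\RFp$, then $T(x)\neq\varnothing$.
\item If $x\in\RF$, then among any $K$ consecutive powers of $p$, at least one is the absolute value of an element of $T(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
A vertex of $S_\Gamma$ has at most $p-1$ neighbors outside $S_\Gamma$, while $\hull(C)$ is $(p+1)$-regular.
So every vertex of $S_C$ has degree at least $2$ in $S_C$, and every segment of $S_C$ extends to a bi-infinite geodesic of $S_C$.
The ends of such a geodesic lie in $C\cap\Lambda$.
Conversely, a ray toward a point of $C\cap\Lambda$ eventually lies in $S_C$.
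This proves (1), with ``infinite'' replaced by ``of cardinality at least two'', and (2) follows.

For (3), let $x=[g]$ and $C=g.C_0$.
The translates of $\cF$ cut the geodesic $(g.0,g.\infty)\subset S_C$ into segments of at most $K/2$ vertices.
The end vertices of the segment in $\gamma\cF$ belong to $\gamma\cF'$.
Hence each segment contains a vertex of degree at least $p^2-p+3$ in $S_\Gamma$, and therefore of degree at least $3$ in $S_C$.
Any $K$ consecutive vertices $g.\bv_j$ include a whole segment, so they include such a vertex.
A third edge of $S_C$ at this vertex $g.\bv_j$ extends to a ray in $S_C$, which ends at a point $g.t\in\Lambda$ with $t\in\qp$ and $|t|=p^j$.
This proves (3), and shows that a circle through two points of $\Lambda$ contains infinitely many.
\end{proof}

\subsection{Unipotent blowup}

\begin{prop}\label{prop:blowup}
Let $Y\subset\RFp$ be non-empty, closed, and $\cU$-invariant.
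There exist $y\in Y$, $\alpha\in1+p\zp$, and $\beta\in\qp$ such that $(\alpha,\beta)\neq(1,0)$ and $y\,u_{\omega\beta}a_\alpha\in Y$.
\end{prop}

\begin{proof}
\textbf{Step 1. Close returns.}
By Proposition \ref{prop:thick}, there are $x\in Y\cap\RF$ and $s_n\in T(x)$ with $|s_n|$ strictly increasing.
Since $\RF$ is compact, we may assume that $x_n=xu_{s_n}$ converges.
Then $x_{n+1}=x_ng_n$ with $g_n\to e$.
For large $n$ we can write
$$
g_n=u_{z_n}b_{c_n,d_n},\qquad z_n\to0,\quad c_n\to0,\quad d_n\to1 .
$$
The element $g_nu_{s_n-s_{n+1}}$ fixes $x_n$, so it is conjugate to an element of $\Gamma$.
For large $n$ it is non-trivial, because $|s_n-s_{n+1}|\to\infty$, and hence it is hyperbolic.
If $c_n=0$, its eigenvalues are the units $1$ and $d_n$.
Thus $c_n\neq0$ for large $n$.

\smallskip
\noindent\textbf{Step 2. Choice of time.}
For $\rho\in p^{\mathbb{Z}}$, put
$$
\phi_n(\rho)=\max\{|c_n|\rho,\ |\im d_n|\rho,\ |\im c_n|\rho^2\}>0 .
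$$
Multiplying $\rho$ by $p$ multiplies $\phi_n(\rho)$ by $p$ or $p^2$.
Let $\rho_n$ be the largest $\rho$ with $\phi_n(\rho)\leq p^{-1}$.
The coefficients of $\phi_n$ tend to $0$, so $\rho_n\to\infty$.
On the $2K$ numbers $\rho=p^{-i}\rho_n$, $0\leq i<2K$, we have $p^{-4K}\leq\phi_n(\rho)\leq p^{-1}$.

By Proposition \ref{prop:thick}(3), at least two of these numbers are absolute values of elements of $T(x_{n+1})$.
At most one of them satisfies $|\im c_n|\rho=|\im d_n|\neq0$.
Take $t_n\in T(x_{n+1})$ whose absolute value is one of the others, and set $w_n=c_nt_n+d_n$.
No cancellation occurs in $\im w_n=t_n\im c_n+\im d_n$, and so
\begin{equation}\label{eq:size}
p^{-4K}\leq\max\{|c_nt_n|,\ |t_n\im w_n|\}\leq p^{-1},\qquad |t_n|\to\infty .
\end{equation}

\smallskip
\noindent\textbf{Step 3. The limit.}
Along a subsequence,
$$
w_n\to w\in1+p\rok,\qquad t_n\im w_n\to\beta\in\qp,\qquad x_{n+1}u_{t_n}\to y\in Y\cap\RF .
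$$
By \eqref{eq:size}, $(w,\beta)\neq(1,0)$ and $\im w=0$.
Let $\alpha=w^2\in1+p\zp$.
Since $p$ is odd, $w\neq-1$, and so $(\alpha,\beta)\neq(1,0)$.
Note that
$$
\im(z_n+t_n/w_n)=\im z_n-\frac{t_n\im w_n}{w_n\bar w_n}\longrightarrow-\beta/\alpha .
$$
With $r_n=\re(z_n+t_n/w_n)$, formula \eqref{eq:shear} gives
\begin{align*}
\ell_n:=u_{-r_n}g_nu_{t_n}
&=u_{\omega\im(z_n+t_n/w_n)}\begin{pmatrix}d_n/w_n&0\\c_n&w_n\end{pmatrix}\\
&\longrightarrow u_{-\omega\beta/\alpha}\,a_{1/\alpha}=(u_{\omega\beta}a_\alpha)^{-1}.
\end{align*}
The frames $x_nu_{r_n}=x_{n+1}u_{t_n}\ell_n^{-1}$ lie in $Y$ and converge to $y\,u_{\omega\beta}a_\alpha$.
\end{proof}

\subsection{Parallel lines and minimality}
Let $\cZ$ be as in Theorem \ref{thm:dense}, with a non-isolated point $C$.
The set
$$
Z=\{[g]\in\Gamma\backslash G:g.C_0\in\cZ\}
$$
is closed and $H$-invariant.
The condition $[g]u_{\omega s}\in Z$ says that $\cZ$ contains the image under $g$ of the line $\{\im z=s\}\cup\{\infty\}$.

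\begin{lem}\label{lem:two}
There is $y\in\RF$ such that $y\in Z$ and $yu_\omega\in Z$.
\end{lem}

\begin{proof}
Let $C_n\to C$ in $\cZ$ with $C_n\neq C$, and fix three points of $C\cap\Lambda$.
Each $C_n$ misses one of them, so along a subsequence all $C_n$ miss the same point $\xi$.
Write $C=g.C_0$ with $g.0=\xi$ and $g.\infty\in\Lambda$.
Then $x=[g]\in Z\cap\RF$, and $C_n=gg_n.C_0$ with $g_n\to e$.
In particular, $xg_n\in Z$.

For large $n$, write $g_n^{-1}.0=r_n-\omega s_n$ with $r_n,s_n\in\qp$.
Both sequences tend to $0$, and $s_n\neq0$ because $\xi\notin C_n$.
The element $g_nu_{r_n-\omega s_n}$ fixes $0$ and tends to $e$, so it equals $b_{c_n,d_n}$ with $c_n\to0$ and $d_n\to1$.
By \eqref{eq:conj},
$$
Z\ni xg_nu_{r_n}a_{s_n}=x\,b_{c_n,d_n}u_{\omega s_n}a_{s_n}=(xa_{s_n})\,b_{s_nc_n,d_n}\,u_\omega .
$$
Here $b_{s_nc_n,d_n}\to e$, and $xa_{s_n}$ stays in the compact set $Z\cap\RF$.
Any accumulation point $y$ of $xa_{s_n}$ has the required properties.
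\end{proof}

\begin{prop}\label{prop:open}
There are $y\in\RFp$ and a non-empty open set $I\subset\qp$ such that $yu_{\omega s}\in Z$ for all $s\in I$.
\end{prop}

\begin{proof}
The set $W=\{y\in\RFp:y\in Z,\ yu_\omega\in Z\}$ is closed and $\cU$-invariant, and it is non-empty by Lemma \ref{lem:two}.
By Proposition \ref{prop:thick}(2), every non-empty closed $\cU$-invariant subset of $W$ meets the compact set $\RF$.
Zorn's lemma therefore gives a minimal such subset $Y$.

Take $q=u_{\omega\beta}a_\alpha$ from Proposition \ref{prop:blowup}.
As $q$ normalizes $\cU$, the non-empty closed set $Y\cap Yq^{-1}$ is $\cU$-invariant.
By minimality, $Yq\subset Y$.

Now consider the closed set of heights
$$
E=\{s\in\qp:Yu_{\omega s}\subset Z\},
$$
which contains $0$ and $1$.
It is preserved by $f(s)=\alpha s+\beta$, since for $s\in E$,
$$
Yu_{\omega f(s)}=Yq\,u_{\omega s}a_\alpha^{-1}\subset Za_\alpha^{-1}=Z .
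$$
The map $f$ is not the identity, so it moves $0$ or $1$.
By Lemma \ref{lem:affine}, $E$ contains a ball $I$ of positive radius, and any $y\in Y$ will do.
\end{proof}

\section{Closed and dense orbits}
We treat the discrete orbits first, then prove Theorem \ref{thm:dense}, and finally combine the two.

\subsection{Closed orbits}

\begin{lem}\label{lem:outside}
If $C\cap\Lambda=\varnothing$, then $\Gamma C$ is closed and discrete in $\cC$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:thick}(1), the subtrees $\hull(C)$ and $S_\Gamma$ are disjoint.
So all vertices of $\hull(C)$ have the same nearest vertex $\bv$ in $S_\Gamma$.
If $\gamma C\in\cC(\bw)$, then $\gamma.\bv$ is the vertex of $S_\Gamma$ nearest to $\bw$, and this determines $\gamma$.
Thus each of the open sets $\cC(\bw)$, which cover $\cC$, contains at most one point of $\Gamma C$.
\end{proof}

\begin{prop}\label{prop:closed}
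Let $C\in\cC_\Lambda$, and suppose that $\Gamma C$ is closed and discrete.
Then $\Gamma^C$ has limit set $C\cap\Lambda$ and is conjugate to a convex cocompact subgroup of $H$.
This subgroup is cocompact if $C\subset\Lambda$.
\end{prop}

\begin{proof}
For a vertex $\bw$ of $S_C$, let $\gamma\in\Gamma$ be the element with $\gamma.\bw\in\cF$, and attach to $\bw$ the pair $(\gamma.\bw,\gamma C)$.
Its first entry $\bv$ lies in the finite set $S_\Gamma\cap\cF$.
Its second entry lies in $\Gamma C\cap\cC(\bv)$, which is compact and discrete, hence finite.
So only finitely many pairs occur.
If $(\gamma.\bw,\gamma C)=(\gamma'.\bw',\gamma'C)$, then $\gamma^{-1}\gamma'$ belongs to $\Gamma^C$ and sends $\bw'$ to $\bw$.

Hence $\Gamma^C$ has finitely many orbits on the vertices of $S_C=\hull(C\cap\Lambda)$.
It follows that its limit set is $C\cap\Lambda$ and that it is convex cocompact.
If $C=g.C_0$, then $g^{-1}\Gamma^Cg\subset H$.
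When $C\subset\Lambda$, we have $S_C=g.T_H$, so this subgroup has finitely many orbits on the vertices of $T_H$ and is cocompact in $H$.
\end{proof}

\subsection{Dense orbits}\label{ss:dense}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $y=[g]$ and $I$ be given by Proposition \ref{prop:open}, and put $\Omega=\{z\in\KK:\im z\in I\}$.
Then $gu_z.C_0\in\cZ$ for all $z\in\Omega$.
The open set $g.\Omega$ meets $\Lambda$, by Proposition \ref{prop:thick}(2) applied to $yu_{\omega s}$ for any $s\in I$.

Let $\gamma$ be as in Definition \ref{def:hb}(2), with repelling point $\gamma^-$ and attracting point $\gamma^+$.
The orbit $\Gamma.\gamma^-$ is dense in $\Lambda$.
After conjugating $\gamma$ in $\Gamma$, we thus have $\gamma^-=g.z_0$ for some $z_0\in\Omega$.
Replacing $g$ by $gu_{z_0}$, we obtain
$$
g.0=\gamma^-,\qquad gu_z.C_0\in\cZ\quad\text{for all sufficiently small }z\in\KK .
$$
Choose $c\in\KK$ so that $k=g\,b_{c,1}^{-1}$ sends $\infty$ to $\gamma^+$.
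Since also $k.0=\gamma^-$, we have $\gamma=ka_\lambda k^{-1}$ with $|\lambda|>1$.

Fix any $\nu\in\KK^\times$ and $z\in\KK$, and take $n_j$ and $r_j$ as in \eqref{eq:rot}.
By \eqref{eq:conj},
$$
\gamma^{n_j}\,gu_{r_jz}\,a_{r_j}=k\,a_{r_j\lambda^{n_j}}\,b_{r_jc,1}\,u_z\longrightarrow ka_\nu u_z .
$$
Since $r_jz\to0$ and $a_{r_j}\in H$, the left side sends $C_0$ to a circle of $\cZ$ for large $j$.
Hence $ka_\nu u_z.C_0\in\cZ$.
The elements $ka_\nu u_z$ are exactly those that send $\infty$ to $\gamma^+$.
So $\cZ$ contains every circle through $\gamma^+$, and therefore every circle through a point of $\Gamma.\gamma^+$.

Finally, a circle $D\in\cC_\Lambda$ is determined by a point $\xi\in D\cap\Lambda$ and two more of its points.
Keeping these two points and approximating $\xi$ by points of $\Gamma.\gamma^+$, we exhibit $D$ as a limit of circles of $\cZ$.
\end{proof}

\subsection{Proof of the main theorem}

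\begin{proof}[Proof of Theorem \ref{thm:main}]
If $C$ misses $\Lambda$, it is of type (1) by Lemma \ref{lem:outside}.
Otherwise, let $\cZ=\overline{\Gamma C}\subset\cC_\Lambda$.

If all points of $\cZ$ are isolated, then $\Gamma C=\cZ$ is closed and discrete.
By Proposition \ref{prop:closed}, $C$ is of type (2) or (3).

If some point of $\cZ$ is not isolated, then $\cZ=\cC_\Lambda$ by Theorem \ref{thm:dense}.
In this case $C\not\subset\Lambda$.
Indeed, $C\subset\Lambda$ would force every circle of $\cZ$ to lie in $\Lambda$, whereas $\cC_\Lambda$ contains circles passing through a point outside $\Lambda$.
So $C$ is of type (4).
\end{proof}

\begin{rmk}
The compact set $\bigcup_{\bv\in S_\Gamma\cap\cF}\cC(\bv)$ meets every $\Gamma$-orbit in $\cC_\Lambda$, by Proposition \ref{prop:thick}(1).
Theorem \ref{thm:dense} therefore also shows that a proper closed $\Gamma$-invariant subset of $\cC_\Lambda$ is a finite union of closed orbits.
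Compare \cite[Theorem 1.6]{BO} for Kleinian groups.
\end{rmk}

\begin{thebibliography}{MMO2}

\bibitem[BO]{BO}
Y. Benoist and H. Oh,
\emph{Geodesic planes in geometrically finite acylindrical $3$-manifolds},
Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:1802.04423.

\bibitem[JL]{JL}
J. Jeoung and S. Lim,
\emph{$\PGLt(\qp)$-orbit closures on a $p$-adic homogeneous space of infinite volume},
arXiv:2311.11118.

\bibitem[Lub]{Lub}
A. Lubotzky,
\emph{Lattices in rank one Lie groups over local fields},
Geom. Funct. Anal. \textbf{1} (1991), 405--431.

\bibitem[Mar]{Mar}
G. A. Margulis,
\emph{Discrete subgroups and ergodic theory},
in: Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, 1989, 377--398.

\bibitem[MT]{MT}
G. A. Margulis and G. M. Tomanov,
\emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces},
Invent. Math. \textbf{116} (1994), 347--392.

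\bibitem[MMO]{MMO}
C. T. McMullen, A. Mohammadi, and H. Oh,
\emph{Geodesic planes in hyperbolic $3$-manifolds},
Invent. Math. \textbf{209} (2017), 425--461.

\bibitem[MMO2]{MMO2}
C. T. McMullen, A. Mohammadi, and H. Oh,
\emph{Geodesic planes in the convex core of an acylindrical $3$-manifold},
Duke Math. J. \textbf{171} (2022); arXiv:1802.03853.

\bibitem[R1]{R1}
M. Ratner,
\emph{Raghunathan's topological conjecture and distributions of unipotent flows},
Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem[R2]{R2}
M. Ratner,
\emph{Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups},
Duke Math. J. \textbf{77} (1995), 275--382.

\bibitem[Ser]{Ser}
J.-P. Serre,
\emph{Trees},
Springer-Verlag, 1980.

\bibitem[Sh1]{Sh1}
N. A. Shah,
\emph{Closures of totally geodesic immersions in manifolds of constant negative curvature},
in: Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991, 718--732.

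\bibitem[Sh2]{Sh2}
N. A. Shah,
\emph{Unipotent flows on products of $\mathrm{SL}(2,K)/\Gamma$'s},
arXiv:0708.4151.

\end{thebibliography}

\end{document}
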